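\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[Virtual classes and Horikawa surfaces]{On the virtual fundamental class of the moduli spaces of stable surfaces with $K^2=2p_g-4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the virtual fundamental class of the KSBA moduli space of stable Horikawa surfaces with $K^2=2p_g-4$ is nonzero in rational homology for every $p_g\ge5$. These spaces exceed their expected dimension by $p_g-4$, and their boundary is not known. More precisely: (1) we construct a complete family of dimension $p_g-4$ of stable Horikawa surfaces, (2) we show that the moduli stack is smooth along it, with an obstruction bundle of rank $p_g-4$, and (3) we give a closed formula for the Euler number of this bundle on the family.
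\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space of surfaces of general type with given $K^2$ and $\chi$ has expected dimension $10\chi-2K^2$, and it is compactified by the Koll\'ar--Shepherd-Barron--Alexeev space of stable surfaces (\cite{KSB}, \cite{Ko}). Its actual dimension is usually larger. Donaldson \cite{Do} proposed that the KSBA space should nevertheless carry a virtual fundamental class of the expected dimension, to be used for an enumerative geometry of surfaces. Constructions of such a class have been given by Jiang (\cite{J1}, \cite{J2}).

The first question about this theory is whether it has any content when the moduli space has excess dimension, that is, whether the class is nonzero. The difficulty is that the class lives on a compactification which is almost never known explicitly. Donaldson worked out an example involving sextic surfaces with a finite symmetry group. Jiang and Tseng \cite{JT} treat Campedelli surfaces, Gorenstein stable surfaces with $K^2=1$, some rigid stable surfaces, and products of curves, for which the class is zero. They also announce work of Alexeev and Jiang on Burniat surfaces. For double planes and double quadrics they compute the class on the open locus where the branch curve is smooth, and leave open the passage to the KSBA closure. To our knowledge, nonvanishing was not known for any infinite series of moduli spaces of smooth surfaces of general type.

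Here we answer the question at all points of the Noether line $K^2=2p_g-4$ with $p_g\ge5$. Write $p=p_g$ and let $e\in\{0,1\}$ have the parity of $p$. By Horikawa \cite{Ho}, the double covers of $\F_e$ branched on a smooth curve of $|6D+(p+2+3e)F|$ have these invariants and depend on $7p+14$ moduli, while the expected dimension is $6p+18$. For even $p$ they are double quadrics. Let $\M_p$ be the connected component of the KSBA stack that contains them. By a \emph{virtual class} of $\M_p$ we mean any class that agrees with the Behrend--Fantechi class on the open substack where the latter is defined without choices (see \S\ref{ssec:vir}). Thus our result does not depend on how the worst singularities are treated.

\begin{thmA}
Let $p\ge5$ and set $r=p-4$. There are a smooth projective variety $Z$ of dimension $r$, a surjective morphism $Z\to(\pp^1)^r$, whose degree we denote by $d$, and a morphism $\mu\colon Z\to\M_p$ such that:
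\begin{enumerate}
\item $\M_p$ is smooth along $\mu(Z)$, and there the obstruction spaces form a vector bundle $\Ob$ of rank $r$;
\item $\displaystyle \frac1d\int_Zc_r(\mu^*\Ob)=\Big(-\frac12\Big)^r r!$;
\item every virtual class of $\M_p$ is nonzero in $H_{12p+36}(\M_p,\Q)$. In particular, a virtual class in the rational Chow group $A_{6p+18}(\M_p)_\Q$ is nonzero.
\end{enumerate}
\end{thmA}

The general member of the family is a double cover of $\F_e$ whose branch curve contains $r$ moving fibres of the ruling; the map to $(\pp^1)^r$ records their positions. When three or more fibres of the branch curve come together, the base of the ruling is replaced by a tree of rational curves (\S\ref{sec:family}). The resulting limits are of the kind studied by Abramovich and Vistoli \cite{AV}. In \S\ref{sec:local} we show that the covering involution acts trivially on their first order deformations and by $-1$ on their obstruction spaces. This gives smoothness, by an argument that Ciliberto and Pardini use for T-singular surfaces with $K^2=2p_g-3$ \cite[\S7]{CP}. In \S\ref{sec:euler} we compare $\mu^*\Ob$ with a sum of line bundles on a product of lines. The two differ along the boundary, but a dimension count shows that their Euler numbers agree. The comparison is analogous to that between stable maps and quasimaps when the mirror map is trivial (cf.\ \cite{CK}).

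\smallskip
\noindent{\bf Notation and conventions.} The ground field is $\C$. Homology and cohomology have rational coefficients; for a Deligne--Mumford stack they are those of its coarse space. On the Hirzebruch surface $\pi\colon\F_e\to\pp^1$ we let $F$ be a fibre, $D$ a section with $D^2=-e$, and $D_0=D+eF$. The dual of the cotangent complex is denoted by $\T$. Superscripts $+$ and $-$ denote the eigenspaces of an involution.

\section{Moduli spaces and virtual classes}

\subsection{Deformations of stable surfaces}\label{ssec:def}
The local index one covers of a stable surface $X$ glue to its \emph{canonical covering stack} $\X$ \cite[\S3]{Ha}. We use the following description of the KSBA stack \cite{AH}. Its objects are the flat proper families of two-dimensional Deligne--Mumford stacks $\X$ that are connected, Gorenstein and semi log canonical (slc), have ample dualizing sheaf, and have only finitely many points with nontrivial stabilizer, each stabilizer acting faithfully on the fibre of $\omega_\X$. Such a stack is the canonical covering stack of its coarse space.

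Set $T^i=H^i(\X,\T_\X)$. Then $T^0=0$, the tangent space to the moduli stack is $T^1$, and $T^2$ is an obstruction space.

\begin{lem}[cf.\ {\cite[proof of Thm.~7.1]{CP}}]\label{lem:smooth}
If $\X$ has an involution with $(T^1)^-=0$ and $(T^2)^+=0$, then the moduli stack is smooth at $[\X]$.
\end{lem}
\begin{proof}
Write the base ring of the universal formal deformation as $R/I$, where $(R,\mathfrak m)$ is a power series ring and $I\subset\mathfrak m^2$. The involution acts trivially on the tangent space, hence on $R/I$, and we let it act trivially on $R$. By naturality of obstructions, the injection $(I/\mathfrak mI)^\vee\to T^2$ is equivariant. Its image lies in $(T^2)^+=0$, so $I=0$.
\end{proof}

\subsection{Virtual classes}\label{ssec:vir}
Consider the open substack of $\M_p$ where $\X$ is a local complete intersection (lci), and let $\M_p^\circ$ be its connected component containing the smooth double covers of the Introduction. On $\M_p^\circ$ the spaces $T^1,T^2$ come from a perfect obstruction theory (\cite{J1}, \cite[\S1.1]{JT}). Its virtual dimension is $v=6p+18$. Its obstruction sheaf is $\Ob=R^2\psi_*\T_\psi$, where $\psi$ is the universal covering stack; the formation of $\Ob$ commutes with base change. So $\M_p^\circ$ has a Behrend--Fantechi class. On a smooth connected open substack $\U$ the sheaf $\Ob$ is locally free of rank $\dim\U-v$, and this class restricts to $c_{\rm top}(\Ob)\cap[\U]$ \cite[\S5]{BF}.

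We call \emph{virtual class} of $\M_p$ any element of $H_{2v}(\M_p)$ whose restriction to the Borel--Moore homology of $\M_p^\circ$ is the Behrend--Fantechi class, and also any Chow class mapping to such an element. The constructions of \cite{J1}, \cite{J2} modify only the surfaces whose covering stack is not lci, so they are of this type.

\begin{lem}\label{lem:test}
Let $Z$ be a smooth projective variety of dimension $r$ and let $\mu\colon Z\to\M^\circ_p$ be a morphism. Assume that $\M_p^\circ$ is smooth and $\Ob$ has rank $r$ along $\mu(Z)$. Then there is $\gamma\in H^{2v}(\M_p)$ such that $\langle\gamma,\xi\rangle=\int_Zc_r(\mu^*\Ob)$ for every virtual class $\xi$.
\end{lem}
\begin{proof}
Let $\U$ be the component of the smooth locus of $\M_p^\circ$ containing $\mu(Z)$. Its coarse space is an oriented rational homology manifold of real dimension $2(v+r)$. Let $\gamma_0\in H_c^{2v}(\U)$ be the Poincar\'e dual of $\mu_*[Z]$, and let $\gamma$ be its extension by zero. Then
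\[
\langle\gamma,\xi\rangle=\langle\gamma_0,\,c_r(\Ob)\cap[\U]\rangle=\langle c_r(\Ob),\mu_*[Z]\rangle.\qedhere
\]
\end{proof}

\subsection{Comparing Euler numbers}
The next lemma lets us ignore the boundary of our family.

\begin{lem}\label{lem:euler}
Let $\rho\colon Z\to Q$ be a surjective morphism of smooth projective varieties of dimension $r$. Let $V$ and $V'$ be vector bundles of rank $r$ on $Q$ and $Z$, and let $\alpha\colon V'\to\rho^*V$ be a homomorphism. Assume that $Q$ is the disjoint union of a dense open set $Q^\circ$ and finitely many smooth locally closed subvarieties $S$, and that:
\begin{enumerate}
\item $\alpha$ is an isomorphism on $\rho^{-1}(Q^\circ)$;
\item for each $S$ there is a subbundle $W_S\subset V|_S$, of rank greater than $\dim S$, such that $W_S(\rho(z))\subset\operatorname{im}\alpha(z)$ for all $z\in\rho^{-1}(S)$.
\end{enumerate}
Then $\int_Zc_r(V'^\vee)=\deg\rho\cdot\int_Qc_r(V^\vee)$.
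\end{lem}
\begin{proof}
The annihilator $W_S^\perp$ is a submanifold of the total space of $V^\vee$, of complex dimension $\dim S+r-\operatorname{rk}W_S\le r-1$. The total space has complex dimension $2r$. By transversality, a general $C^\infty$ section $s$ of $V^\vee$ misses every $W_S^\perp$. For the same reason we may assume that its zeros are nondegenerate and lie in the open subset of $Q^\circ$ over which $\rho$ is finite and \'etale.

Consider the section $s'=\alpha^\vee(\rho^*s)$ of $V'^\vee$. If $\rho(z)\in S$, then $s(\rho(z))$ is nonzero on $W_S(\rho(z))$, hence on the image of $\alpha(z)$, so $s'(z)\ne0$. Thus the zeros of $s'$ are the preimages of the zeros of $s$. The local indices agree, because $\alpha$ is complex linear and $\rho$ is holomorphic.
\end{proof}

\section{A complete family of stable Horikawa surfaces}\label{sec:family}

From now on $p\ge5$ is fixed, and we set
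\[
r=p-4,\qquad k=6-3e,\qquad n=r+k.
\]
Note that $n$ is even.

\subsection{Branch curves containing fibres}\label{ssec:open}
Fix a general curve $B_0\in|6D_0|$ on $\F_e$. For $e=0$ it consists of six disjoint sections. For $e=1$ it is the preimage of a general plane sextic. In both cases
\begin{equation}\label{eq:B0}
B_0\text{ cuts on every fibre a divisor with multiplicities at most }2.
\end{equation}
Since $\omega_\pi=\OO(-2D_0+eF)$, we have
\begin{equation}\label{eq:E}
E:=\pi_*(\omega_\pi(3D_0))=\OO_{\pp^1}(e)\oplus\OO_{\pp^1}(2e).
\end{equation}

The union of $B_0$ with $n$ general fibres is a nodal member of the base point free system $|6D+(p+2+3e)F|$. The double cover branched on it has only $A_1$ singularities. Its canonical class is the pull-back of the ample class $D_0+(n/2+e-2)F$, which gives $K^2=2p-4$ and $p_g=p$. It therefore defines a point of $\M_p^\circ$.

We keep $k$ of the fibres fixed and move the others. Choose distinct general points $c_1,\dots,c_k\in\pp^1$. Let $Q=(\pp^1)^r$, with coordinates $u_1,\dots,u_r$, and define $t_1,\dots,t_n\colon Q\to\pp^1$ by
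\[
t_i=u_i^2\quad(1\le i\le r),\qquad t_{r+j}=c_j\quad(1\le j\le k).
\]
Let $Q^\circ$ be the open set where the $t_i$ are distinct, and let $\Gamma_i\subset\pp^1\times Q$ be the graph of $t_i$. The squares ensure that $\OO(\sum\Gamma_i)$ has a square root, namely
\[
M_0=\OO_{\pp^1}(n/2)\boxtimes\OO_Q(1,\dots,1).
\]

\subsection{The base curves}\label{ssec:base}
We use weighted stable maps of genus $0$ and degree $1$ to $\pp^1$, with $n$ markings of weight $\frac12$. Such a map $q\colon P\to\pp^1$ is defined on a nodal tree of smooth rational curves. One component, the \emph{main} one, is mapped isomorphically, and the others are contracted. The markings $\sigma_i$ are smooth points, no three of them coincide, and $K_P+\frac12\sum\sigma_i$ has positive degree on each contracted component. These maps form a proper Deligne--Mumford stack (\cite{AG}, \cite{BM}, extending \cite{Hs}).

Hence there are a smooth projective variety $Z$, a generically finite surjective morphism $\rho\colon Z\to Q$, and a family of such maps
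\[
P\to Z,\qquad q\colon P\to\pp^1,\qquad\text{with}\quad q\circ\sigma_i=t_i\circ\rho.
\]
The variety $P$ is normal. We write $\Sigma=\sum\sigma_i$, and denote by $\tilde q\colon P\to\pp^1\times Q$ the induced map.

A node of a fibre cuts off a \emph{tail}, namely the side not containing the main component. The \emph{type} of the node is the set $I$ of markings on this tail. By stability $|I|\ge3$, and different nodes of a fibre have different types. In particular the fibres over $Q^\circ$ are smooth. We call a node odd or even according to the parity of $|I|$.

Near a node of type $I$ the family has equation $xy=\delta_I$, where $x$ vanishes on the tail. The functions $\delta_I$ define an effective Cartier divisor on $Z$. The tails over it form a Cartier divisor $G_I\subset P$, given by $x$ at the node and by $\delta_I$ at the other points of the tail. We adjoin to $\C(Z)$ square roots of finitely many local equations, normalize and resolve. After this we may assume that locally $\delta_I=\varepsilon_I^2$ for every $I$.

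\begin{lem}\label{lem:div}
One has $\tilde q^*(\sum_i\Gamma_i)=\Sigma+\sum_I|I|\,G_I$.
\end{lem}
\begin{proof}
We show that $\tilde q^*\Gamma_i=\sigma_i+\sum_{I\ni i}G_I$. On a fibre with a node of type $I$, the divisor $G_I$ has degree $-1$ on the component of the tail through the node and degree $1$ on the other component through it. All its other degrees are $0$. The nodes with $i\in I$ are those on the path from the main component to $\sigma_i$. So the two sides have the same degree on each component of each fibre. They also agree over $Q^\circ$. Since the fibres have genus $0$, their difference is pulled back from a divisor on $Z$. It vanishes near a general point of every main component, so it is zero.
\end{proof}

We have $G_I=2G_I'$ for a Weil divisor $G_I'$. It is given by $x=\varepsilon_I=0$ at the nodes of type $I$ and is Cartier elsewhere. Thus $G=\sum|I|\,G_I'$ is Cartier away from the odd nodes. At an odd node the index one cover of $G$ is
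\[
\{ab=\varepsilon_I\}\longrightarrow\{xy=\varepsilon_I^2\},\qquad x=a^2,\quad y=b^2,
\]
with involution $(a,b)\mapsto(-a,-b)$, and $G'_I$ pulls back to $a=0$. These covers define a stack $\Pc\to P$ on which $G$ is Cartier. The map $\varphi\colon\Pc\to Z$ is a flat proper family of nodal curves, with stabilizers of order $2$ exactly at the odd nodes. We keep the names $q,\tilde q,\Sigma$ on $\Pc$ and set
\[
M=\tilde q^*M_0\otimes\OO_\Pc(-G).
\]
By Lemma \ref{lem:div} we have $M^2\cong\OO_\Pc(\Sigma)$. At an odd node, a local equation of $G$ is $a^{|I|}$ times an invariant function, so the stabilizer acts on $M$ by $-1$.

\begin{lem}\label{lem:pos}
The line bundle $\omega_\varphi\otimes M\otimes q^*\OO(e)$ has positive degree on every component of every fibre of $\varphi$.
\end{lem}
\begin{proof}
On contracted components this is the stability condition. If the main component has $\nu$ nodes and $m$ markings, the degree on it is $-2+\nu+m/2+e$. Each of $c_1,\dots,c_k$ is a node or a marking of this component. So the degree is at least $-2+k/2+e=1-e/2>0$.
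\end{proof}

\subsection{The surfaces}
Let $\Y=\F_e\times_{\pp^1}\Pc$, and denote again by $\pi\colon\Y\to\Pc$ the ruling. Let $B\subset\Y$ be the sum of the pull-backs of $B_0$ and $\Sigma$, and let $L=\OO(3D_0)\otimes\pi^*M$. Then $L^2\cong\OO(B)$, so there is a flat double cover
\[
f\colon\X\to\Y,\qquad f_*\OO_\X=\OO_\Y\oplus L^{-1},
\]
branched on $B$. The morphism $\X\to Z$ is flat, proper and lci.

\begin{prop}\label{prop:stable}
Every fibre $\X_z$ is the canonical covering stack of a stable surface, and $\X\to Z$ defines a morphism $\mu\colon Z\to\M_p^\circ$.
\end{prop}
\begin{proof}
We check the conditions of \S\ref{ssec:def}.

In local charts, each component of $\Y_z$ is a smooth ruled surface. On it, the sum of the double locus and $\frac12B$ consists of half the pull-back of $B_0$ and of some fibres with coefficient $\frac12$ or $1$. By \eqref{eq:B0} and inversion of adjunction along the fibres, this pair is log canonical. Hence $(\Y_z,\frac12B)$ is slc. The branch divisor has multiplicities at most $2$ and contains no double curve, so $\X_z$ is at worst nodal in codimension one. Being lci, it is $S_2$. For such a double cover, $\X_z$ is slc if and only if $(\Y_z,\frac12B)$ is \cite[\S2]{AP}.

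The dualizing sheaf of $\X_z$ is the pull-back of
\[
\OO(D_0)\otimes\pi^*\big(\omega_\varphi\otimes M\otimes q^*\OO(e)\big).
\]
It is ample by Lemma \ref{lem:pos}, because $D_0$ is nef and $\pi$-ample.

Stabilizers occur only over odd nodes. There $\X_z$ has a chart
\[
ab=0,\qquad w^2=\beta,
\]
where $\beta$ is the pull-back of an equation of $B_0$. The group acts by $(a,b,w)\mapsto(-a,-b,-w)$ and fixes a coordinate $\zeta$ along the ruling. The fixed points are given by $a=b=w=0$, so they are finite in number. The generator $\frac{da}{a}\wedge\frac{d\zeta}{w}$ of the dualizing sheaf is anti-invariant, as required.

So $\X\to Z$ is a stable family with lci fibres. The base is connected, and the general fibre lies in $\M_p^\circ$ by \S\ref{ssec:open}.
\end{proof}

\section{Local structure of $\M_p$ along the family}\label{sec:local}

Set $A=M\otimes q^*E$, a vector bundle of rank $2$ on $\Pc$, and
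\[
V'=\varphi_*(\Omega_\varphi\otimes\omega_\varphi\otimes A),
\]
where $\Omega_\varphi$ is the sheaf of relative K\"ahler differentials.

\begin{thm}\label{thm:local}
The stack $\M_p$ is smooth along $\mu(Z)$. The sheaf $V'$ is locally free of rank $r$, its formation commutes with base change, and $\mu^*\Ob\cong V'^\vee$.
\end{thm}

\begin{proof}
We decompose under the covering involution, as is standard for abelian covers (\cite{Pa}; see \cite[\S5]{RR} for non-normal double covers). In the first two steps we work on one fibre and omit the index $z$.

The stack $\X$ is defined in the total space of $L$ by an equation $w^2=s$, where $s$ defines $B$. So $\T_f$ is the complex $f^*L\xrightarrow{2w}f^*L^2$ in degrees $0$ and $1$. It follows that $f_*\T_f=L^2|_B[-1]$, with trivial action of the involution. Pushing forward the triangle $\T_f\to\T_\X\to f^*\T_\Y$ gives isomorphisms
\begin{equation}\label{eq:minus}
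(T^i)^-\cong H^i(\T_\Y\otimes L^{-1})
\end{equation}
and an exact sequence
\begin{equation}\label{eq:plus}
H^1(L^2|_B)\to(T^2)^+\to H^2(\T_\Y).
\end{equation}
We also use the triangle $T_\pi\to\T_\Y\to\pi^*\T_\Pc$, where $T_\pi$ is the relative tangent line bundle.

\smallskip
\emph{Step 1: $(T^2)^+=0$.} Since $R^1\pi_*T_\pi=0$ and $\Pc$ is a curve, $H^2(T_\pi)=0$. The complex $\T_\Pc$ has cohomology sheaves in degrees $0$ and $1$, the latter supported at the nodes. So $H^2(\pi^*\T_\Pc)=H^2(\T_\Pc)=0$, and therefore $H^2(\T_\Y)=0$. Next,
\[
R\pi_*L^2=\bigoplus_{i=0}^6q^*\OO(ie)\otimes\OO(\Sigma).
\]
Each summand is pulled back from a line bundle of nonnegative multidegree on the coarse curve, which is a tree of rational curves. Hence $H^1(L^2)=0$. Since $H^2(\OO_\Y)=0$, we get $H^1(L^2|_B)=0$. Now apply \eqref{eq:plus}.

\smallskip
\emph{Step 2: $(T^1)^-=0$.} The bundle $T_\pi\otimes L^{-1}$ has degree $-1$ on the fibres of $\pi$, so it has no cohomology. By \eqref{eq:E} and duality, $R\pi_*L^{-1}=A^\vee[-1]$. Thus \eqref{eq:minus} becomes
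\begin{equation}\label{eq:ext}
(T^i)^-\cong H^{i-1}(\T_\Pc\otimes A^\vee)=\Ext^{i-1}(\Omega_\Pc,A^\vee).
\end{equation}
A vector field on a nodal curve is a vector field on the normalization that vanishes at the preimages of the nodes. So an element of $\Hom(\Omega_\Pc,A^\vee)$ consists of sections of $(\omega_\Pc\otimes A)^\vee$ on the components of $\Pc$. By \eqref{eq:E} and Lemma \ref{lem:pos}, on each component this bundle is a sum of two line bundles of negative degree. Hence $(T^1)^-=0$.

Smoothness now follows from Lemma \ref{lem:smooth}.

\smallskip
\emph{Step 3: the obstruction bundle.} We return to the family. The sheaf $\Omega_\varphi$ is flat over $Z$ and is the cotangent complex of $\varphi$. By Step 2 and Serre duality, $H^1(\Omega_\varphi\otimes\omega_\varphi\otimes A)$ vanishes on every fibre. So $V'$ is locally free and commutes with base change. Its fibre at a point over $Q^\circ$ is
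\begin{equation}\label{eq:H}
H:=H^0\big(\pp^1,E(n/2-4)\big).
\end{equation}
Both summands of $E(n/2-4)$ have degree at least $-1$, so $\dim H=n-6+3e=r$.

Finally, we have $\mu^*\Ob=R^2(\varphi\pi f)_*\T_{\X/Z}$. The map $\T_{\X/Z}\to f^*\pi^*\T_\varphi$, followed by projection to the anti-invariant part and by relative duality, gives a homomorphism of vector bundles
\[
\mu^*\Ob\longrightarrow R^1\varphi_*(\T_\varphi\otimes A^\vee)\cong V'^\vee .
\]
It is an isomorphism on each fibre by Step 1 and \eqref{eq:ext}.
\end{proof}

\section{The Euler number of the obstruction bundle}\label{sec:euler}

\subsection{Restriction to the main component}
On $Q$ consider the vector bundle
\[
V=\operatorname{pr}_{Q*}\big(\omega_{\pp^1}^2\otimes E\otimes M_0\big)=H\otimes\OO_Q(1,\dots,1),
\]
with $H$ as in \eqref{eq:H}. The complement of the tails in $\Pc$ is mapped isomorphically onto an open subset of $\pp^1\times Z$ whose complement has codimension at least $2$. On this open set $\Omega_\varphi\otimes\omega_\varphi\otimes A$ coincides with the pull-back of $\omega_{\pp^1}^2\otimes E\otimes M_0$. Restricting sections and extending them by Hartogs' theorem defines a homomorphism
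\[
\alpha\colon V'\to\rho^*V.
\]
It is an isomorphism over $Q^\circ$. By base change, $\alpha(z)$ is the restriction of sections to the main component of $\Pc_z$ with its nodes removed.

Let $u\in Q$. Let $\tau_1,\dots,\tau_\ell$ be the points of $\pp^1$ that occur more than once among $t_1(u),\dots,t_n(u)$, and let $j_1,\dots,j_\ell\ge2$ be their multiplicities. Define
\[
W(u)=\{h\in V(u):\ \operatorname{ord}_{\tau_i}h\ge\lfloor j_i/2\rfloor-1\ \text{ for } i=1,\dots,\ell\}.
\]

\begin{lem}\label{lem:image}
For every $z\in Z$ the image of $\alpha(z)$ contains $W(\rho(z))$.
\end{lem}
\begin{proof}
We show that an element of $W(\rho(z))$ extends to a section on $\Pc_z$ that is zero outside the main component. The nodes on the main component are the points $\tau_i$ with $j_i\ge3$, and the tail at $\tau_i$ carries exactly $j_i$ markings. Fix such a node and put $j=j_i$. We work in analytic charts and trivialize $E$. The given section has the form
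\[
h(x)\,dx\otimes dx\otimes m_0,\qquad \operatorname{ord}_0h\ge\lfloor j/2\rfloor-1,
\]
where $x$ is the coordinate on the main component and $m_0$ generates $M_0$.

If $j$ is even, the curve is $xy=0$. The bundle $M$ has a generator $m$ that equals $x^{j/2}m_0$ on the punctured main branch. There the section is
\[
h(x)\,x^{1-j/2}\;dx\otimes\frac{dx}{x}\otimes m .
\]
The coefficient is regular, so this expression defines a section of $\Omega\otimes\omega\otimes A$ near the node. It vanishes on the other punctured branch, since $dx$ does.

If $j$ is odd, the chart is $ab=0$ with $x=a^2$. The bundle $M$ has an anti-invariant generator $m$ that equals $a^jm_0$ on the punctured main branch. There the section is
\[
4\,h(a^2)\,a^{3-j}\;da\otimes\frac{da}{a}\otimes m .
\]
The coefficient is regular, because $2\operatorname{ord}_0h\ge j-3$. The expression is invariant, and it vanishes on the other punctured branch.

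In both cases the local section glues with the zero section on the tail.
\end{proof}

\begin{thm}\label{thm:euler}
One has $\int_Zc_r(\mu^*\Ob)=(-1)^r\,r!\,\deg\rho$.
\end{thm}
\begin{proof}
Stratify $Q\setminus Q^\circ$ according to which of the $t_i$ coincide, and subdivide the strata into smooth pieces $S$. On each $S$ the integers $j_1,\dots,j_\ell$ are constant, and $\ell\ge1$. The map $(t_1,\dots,t_r)$ is finite and the fixed points $c_j$ are distinct, so
\[
\dim S\le r-\sum_{i=1}^\ell(j_i-1).
\]
Since $E$ is a sum of line bundles, the dimension of $W(u)$ depends only on the $j_i$. So these spaces form a subbundle $W_S\subset V|_S$. As $E$ has rank $2$,
\[
\operatorname{rk}W_S\ \ge\ r-2\sum_{i=1}^\ell\big(\lfloor j_i/2\rfloor-1\big)\ \ge\ r-\sum_{i=1}^\ell(j_i-2)\ >\ \dim S.
\]
By Lemma \ref{lem:image}, the hypotheses of Lemma \ref{lem:euler} hold. Let $\eta_i\in H^2(Q)$ be the pull-back of the point class of the $i$-th factor. Using Theorem \ref{thm:local}, we obtain
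\[
\int_Zc_r(\mu^*\Ob)=\deg\rho\int_Qc_r(V^\vee)=\deg\rho\int_Q(-\eta_1-\dots-\eta_r)^r=(-1)^r\,r!\,\deg\rho.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem A}
Take $\mu$ as in Proposition \ref{prop:stable}, and map $Z$ to $(\pp^1)^r$ by $(t_1,\dots,t_r)\circ\rho$. This map has degree $d=2^r\deg\rho$. Statement (1) is Theorem \ref{thm:local}, and (2) is Theorem \ref{thm:euler}. Statement (3) follows from these and Lemma \ref{lem:test}. \qed

\section{Remarks and questions}

\subsection{Tautological invariants}
The class $\gamma$ that detects the virtual class has compact support in the smooth locus of $\M_p^\circ$. This is why the other irreducible components of $\M_p$, and the unknown part of its boundary, cannot cancel our computation. We do not know whether $\gamma$ is tautological. In particular, Theorem A does not determine the integrals of kappa classes \cite{Al} against the virtual class, which are proposed as invariants in \cite{J2}. Is one of them nonzero for every $p$?

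\subsection{Other genus 2 fibrations}
Our members of $\M_p$ are built from a fixed genus $2$ fibration whose fibres have no separating node. Above the Noether line a semistable genus $2$ fibration does have such nodes. A separating node of a fibre lying over an odd node of the base gives a quotient such as $\{ab=uv=0\}/\pm1$, which is Gorenstein but not lci. So the analogous family for $K^2=2p_g-3$ leaves the lci locus, and our argument does not decide whether the virtual class vanishes there.

\end{document}
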